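\documentclass[12pt]{amsart}

\def\RR{\mathbb{R}}
\def\RX{\mathbb{R}[\underline{X}]}
\def\z{\mathcal{Z}}
\def\x{\mathcal{X}}
\def\P{\mathcal{P}}
\def\dd{\,\mathrm{d}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{citethm}{Theorem}
\newtheorem*{psatz}{Positivstellensatz}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\pos}{Pos}

\begin{document}
\title{A short proof of the rational $K$-moment theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E=D^{-1}\RX$ be a localization of the real polynomial algebra in
which some denominator dominates the coordinates on a basic closed
semialgebraic set $K$. Cimpri\v c, Marshall and Netzer solved the
$K$-moment problem on $E$ and computed two closures of the associated
preordering. We give a short proof of all three results from classical
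theorems only. It also shows that the representing measure is unique
and gives no mass to the union of the zero sets of all denominators.
\end{abstract}

\maketitle

\section{Introduction}

A linear functional on an algebra of functions is a \textit{$K$-moment
functional} if it is integration against a positive measure on $K$.
The \textit{rational $K$-moment problem} is to recognize such
functionals on localizations of $\RX=\RR[X_1,\ldots,X_n]$.

Schm\"udgen \cite{kon} treated compact basic closed semialgebraic sets
without denominators. Chandler \cite{jdc} allowed countably many poles
in one variable, and Putinar and Vasilescu \cite{pv} reached noncompact
sets by inverting a single polynomial. Arbitrary multiplicative sets of
denominators were handled by Cimpri\v c, Marshall and Netzer
\cite{cmn}. Schm\"udgen \cite{fib} later obtained representing measures
under other hypotheses, using his fibre theorem and a vague limit of
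measures. The purpose of this note is to simplify the proof of the main
theorem of \cite{cmn}.

We keep the following notation throughout. Let $D \subseteq \RX$ be a
multiplicative set with $1\in D$ and $0\notin D$, and let
$E=D^{-1}\RX$. Let $S=\{g_1,\ldots,g_l\}\subseteq\RX$, and put
\[
K=\{a\in\RR^n \mid g_1(a)\ge 0,\ldots,g_l(a)\ge 0\},
\qquad
\P=\bigcup_{d\in D}\z(d),
\]
where $\z(d)$ is the real zero set of $d$. Let $T$ be the preordering
of $E$ generated by $S$, that is, the smallest subset of $E$ which
contains $S$ and all squares and is closed under sums and products.
For $\x\subseteq\RR^n$, let $\pos^E(\x)$ be the set of those $R\in E$
which have some representation $R=f/d$, $f\in\RX$, $d\in D$, with
$fd\ge 0$ on $\x$. (In \cite{cmn} this is written $R\succeq 0$ on
$\x$.) Our standing hypothesis is that there are $p\in D$ and an
integer $k\ge1$ with
\begin{equation}\tag{$*$}\label{growth}
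p\ge 1 \quad\text{and}\quad kp\ge \sum_{i=1}^n X_i^2
\quad\text{on } K.
\end{equation}

\begin{citethm}[Cimpri\v c, Marshall, Netzer]
Under the hypothesis \eqref{growth}:
\begin{enumerate}
\item In the finest locally convex topology on $E$, the closure of $T$
is $\pos^E(K\setminus\P)$.
\item In the topology of finitely open sets on $E$, the closure of $T$
is $\pos^E(K)$.
\item Each linear functional $L$ on $E$ with $L(T)\ge0$ is integration
against a positive Borel measure on $\overline{K\setminus\P}$.
\end{enumerate}
\end{citethm}

These assertions are contained in Theorems \ref{lc}, \ref{fin} and
\ref{mom}, respectively. The only earlier proof of the whole theorem
known to us is the one in \cite{cmn}. It starts from Schweighofer's
noncompact Positivstellensatz \cite[Theorem 5.1]{sch}, proves (1) by
building small rational functions with Wiener's covering lemma, and
then develops a rational Haviland theorem to obtain (3).

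We need none of these three tools. A short induction (Lemma
\ref{cancel}) takes the place of Schweighofer's theorem. We then
construct the measure first, on $K$, before asking where the poles
lie. Counting cubes in a grid shows that $\P$ is a null set, and (1)
follows by integration. The outside results used are the
Krivine--Stengle Positivstellensatz, the theorems of Stone--Weierstrass,
Riesz and Hahn--Banach, and, for one inclusion in (2), the decomposition
of a semialgebraic set into analytic cells. The origins of the
individual steps are given in remarks.

\section{Preorderings and the Positivstellensatz}

For $a,b\in E$ write $a\le_T b$ if $b-a\in T$. This relation is
transitive, and is preserved by addition and by multiplication with
elements of $T$. We use the theorem of Krivine and Stengle in the
following form, see \cite[Theorem 2.2.1]{mar}.

\begin{psatz}
If $f\in\RX$ and $f>0$ on $K$, then $sf=1+t$ for some $s,t$ in the
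preordering of $\RX$ generated by $S$.
\end{psatz}

The polynomial $w=1+t$ satisfies $wf=sf^2$. So for each polynomial
$f>0$ on $K$ there is $w\in\RX$ with
\begin{equation}\label{w}
1\le_T w \quad\text{and}\quad wf\in T.
\end{equation}
We shall bound $w$ by a unit of $E$, and then cancel it at the cost of
a small error. Put $q=(k+3)p^2$, which is a unit of $E$ and lies in $T$.

\begin{lemma}\label{bound}
For each $f\in\RX$ there is $m\ge1$ with $f\le_T q^{2m}$.
\end{lemma}

\begin{proof}
Let $\rho=2+\sum_i X_i^2$. Every polynomial $f$ satisfies
$\pm f\le_T\rho^m$ for all large $m$. Indeed, since $2\le_T\rho$ and
$\pm X_i\le_T\rho$, this holds for constants and variables and passes
to sums. It passes to products by the identity
\[
2(ab\pm fg)=(a+f)(b\pm g)+(a-f)(b\mp g).
\]

By \eqref{growth}, $q-\rho>0$ on $K$. Choose $w$ as in \eqref{w} for
$q-\rho$, and $m\ge1$ with $f\le_T\rho^m$ and $w\le_T\rho^m$.
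Multiplying $w(q-\rho)\in T$ by $\sum_{i<m}q^i\rho^{m-1-i}\in T$ gives
$w\rho^m\le_T wq^m$. Hence $w^2\le_T wq^m$, and therefore
\[
q^{2m}-wq^m=(q^m-w)^2+(wq^m-w^2)\in T.
\]
Thus $f\le_T\rho^m\le_T w\rho^m\le_T wq^m\le_T q^{2m}$.
\end{proof}

\begin{lemma}\label{cancel}
If $f\in\RX$ and $f>0$ on $K$, then there is a power $c$ of $q$ such
that $c^2+jf\in T$ for all integers $j\ge0$.
\end{lemma}

\begin{proof}
Take $w$ as in \eqref{w}, and $c=q^{2m}$ with $w+f^2\le_T c$. Then
$w\le_T c$, $-f\le_T 1+f^2\le_T c$, and $1/c\in T$. The case $j=0$ is
trivial. If $c^2+jf\in T$, then
\[
c^2\le_T wc^2+jwf=w(c^2+jf)\le_T c\,(c^2+jf).
\]
Dividing by $c$ gives $-f\le_T c\le_T c^2+jf$, that is,
$c^2+(j+1)f\in T$.
\end{proof}

\begin{cor}\label{lines}
Suppose that $T\subseteq C\subseteq E$ and that $C$ meets every affine
line in a closed set. Then $\pos^E(K)\subseteq C$. In particular, a
linear functional which is nonnegative on $T$ is nonnegative on
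$\pos^E(K)$.
\end{cor}

\begin{proof}
Let $R=f/d$ with $fd\ge0$ on $K$, and let $\epsilon>0$. Apply Lemma
\ref{cancel} to $fd+\epsilon$ and divide by $jd^2$ to get
\[
R+\frac{\epsilon}{d^2}+\frac1j\cdot\frac{c^2}{d^2}\in T
\qquad (j\ge1).
\]
Letting $j\to\infty$ gives $R+\epsilon/d^2\in C$, and then
$\epsilon\to0$ gives $R\in C$. For the last assertion, take $C$ to be
the set where the functional is nonnegative.
\end{proof}

\begin{remark}
Lemma \ref{bound} is W\"ormann's trick \cite{bw}, which Marshall
\cite{mar2} adapted to noncompact sets. The conclusion of Lemma
\ref{cancel} is known from \cite{mar2} and \cite[Theorem 5.1]{sch}. Its
proof is modelled on the descent in algebraic proofs of the
Kadison--Dubois theorem, see \cite{bs}, with the unit $c$ in place of a
constant bound. This change makes rings of bounded elements and their
characters unnecessary. A related cancellation result for partially
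ordered rings is \cite[Theorem 32]{schoetz}.
\end{remark}

\section{Rational moments and poles}

In this section we prove assertion (3) in a sharper form.

\begin{thm}\label{mom}
Let $L$ be a linear functional on $E$ with $L(T)\ge0$. There is a unique
finite positive Borel measure $\mu$ on $K$ such that, for all
$f\in\RX$ and $d\in D$,
\begin{equation}\label{rep}
\mu(\z(d))=0,\qquad \frac fd\in L^1(\mu),\qquad
L\left(\frac fd\right)=\int\frac fd\dd\mu .
\end{equation}
Moreover, $\mu$ is concentrated on a Borel subset of $K\setminus\P$, and
in particular on $\overline{K\setminus\P}$.
\end{thm}

Here measures on $K$ are also regarded as measures on $\RR^n$. The
theorem is the conjunction of the next two lemmas.

Let $\mathcal C_0(K)$ be the algebra of continuous real functions on
$K$ which vanish at infinity, with the supremum norm $\|\cdot\|$. We
recall two facts.
\begin{enumerate}
\item[(M1)] (Stone--Weierstrass) A subalgebra of $\mathcal C_0(K)$ which
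separates points and has no common zero is dense.
\item[(M2)] (Riesz) A bounded positive linear functional on
$\mathcal C_0(K)$ is integration against a unique finite positive Borel
measure.
\end{enumerate}

\begin{lemma}\label{measure}
If $L(T)\ge0$, then exactly one finite positive Borel measure $\mu$ on
$K$ satisfies \eqref{rep}.
\end{lemma}

\begin{proof}
Elements of $\RR[\underline X,1/p]\subseteq E$ define continuous
functions on $K$. Let $B$ be the algebra of those which vanish at
infinity on $K$. By \eqref{growth}, $f/p^N\in B$ whenever $2N>\deg f$.
In particular $B$ contains $1/p$ and all $X_i/p$, so its image in
$\mathcal C_0(K)$ is dense by (M1).

Let $u=d^2/p^{2N}$ with $d\in D$ and $N\ge0$. For $b\in B$ we have
$(\|b\|\pm b)/u\in\pos^E(K)$, so Corollary \ref{lines} gives
\[
|L(b/u)|\le\|b\|\,L(1/u).
\]
Thus $b\mapsto L(b/u)$ induces a bounded linear functional on
$\mathcal C_0(K)$. Since $L(b^2/u)\ge0$ for $b\in B$, this functional is
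nonnegative on all squares by density, and so it is positive. By (M2)
there is a finite positive Borel measure $\mu_u$ on $K$ with
\[
L(b/u)=\int b\dd\mu_u\qquad(b\in B).
\]
Put $\mu=\mu_1$. By density, no other measure can satisfy \eqref{rep}.

Given $f$ and $d$, choose $N$ so large that $u=d^2/p^{2N}$ and
$v=fd/p^{2N}$ lie in $B$. For $b\in B$ we have
$\int b\dd\mu=L(bu/u)=\int bu\dd\mu_u$, whence
$\mathrm d\mu=u\dd\mu_u$. This shows that $\mu(\z(d))=0$ and, as $v$ is
bounded on $K$, that $f/d=v/u$ is $\mu$-integrable. Since $v$ vanishes
on $K\cap\z(d)$,
\[
\int\frac fd\dd\mu=\int_{K\setminus\z(d)}v\dd\mu_u
=\int_K v\dd\mu_u=L\left(\frac vu\right)=L\left(\frac fd\right).
\qedhere
\]
\end{proof}

Each $\z(d)$ is a null set, but there may be uncountably many of them.
To control their union we use the integrability of $1/d^{2n}$.

\begin{lemma}\label{poles}
If $\mu$ satisfies \eqref{rep}, then $\P$ is contained in a Borel set of
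$\mu$-measure zero.
\end{lemma}

\begin{proof}
Write $Q(a,r)=a+[-r,r]^n$. For an integer $M\ge1$ put
\[
\P_M=\{a\in[-M,M]^n\mid \mu(Q(a,r))\le Mr^{2n}
\text{ for all } 0<r\le1\}.
\]
If $d\in D$ and $d(a)=0$, there is $\lambda>0$ such that
$|d|\le\lambda r$ on $Q(a,r)$ for all $0<r\le1$. Then
\[
\mu(Q(a,r))\le(\lambda r)^{2n}\int\frac{1}{d^{2n}}\dd\mu
=\lambda^{2n}L(1/d^{2n})\,r^{2n}.
\]
Hence $\P\subseteq\bigcup_M\P_M$.

Now cut $[-M,M]^n$ into $(2Mj)^n$ closed cubes of side $1/j$. A cube
containing a point $a\in\P_M$ lies in $Q(a,1/j)$, so its measure is at
most $Mj^{-2n}$. The outer measure of $\P_M$ is therefore at most
$(2M)^nMj^{-n}$ for every $j$, so it is zero. Thus each $\P_M$, and with
them $\P$, lies in a Borel null set.
\end{proof}

\begin{remark}
Attaching a measure to each denominator is an idea of Vasilescu
\cite[Theorem 3.2]{v}, also used in \cite{cmn}. Algebras of bounded
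fractions are used to produce measures in \cite{pv} and \cite{mar3}.
Lemma \ref{poles} is a dual counterpart of \cite[Lemma 3]{cmn}, from
which we take the idea of playing $1/d^{2n}$ against volume. The grid
count is the standard way to bound the local dimension of a measure.
\end{remark}

\begin{remark}
Theorem \ref{mom} can say much more than assertion (3). Let $K=\RR$, and
let $D$ be generated by $1+X^2$ and all $X-\alpha$ with $\alpha$
irrational. Then $\overline{K\setminus\P}=\RR$, whereas $\mu$ must be
concentrated on $\mathbb Q$.
\end{remark}

\section{The closure in the finest locally convex topology}

\subsection*{Definition}
The \textit{finest locally convex topology} $\mathcal T_\omega$ on $E$ is
the topology given by the family of all seminorms on $E$.

\medskip

All linear functionals are continuous for $\mathcal T_\omega$. By the
Hahn--Banach separation theorem, $R$ lies in the closure of the convex
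cone $T$ exactly when $L(R)\ge0$ for all linear $L$ with $L(T)\ge0$.

\begin{thm}\label{lc}
The closure of $T$ in $\mathcal T_\omega$ is $\pos^E(K\setminus\P)$.
\end{thm}

\begin{proof}
Let $R=f/d$ with $fd\ge0$ on $K\setminus\P$, and let $L(T)\ge0$. For the
measure $\mu$ of Theorem \ref{mom} we have $f/d\ge0$ almost everywhere,
so $L(R)\ge0$. Hence $R\in\overline T$.

Conversely, let $f/d\in\overline T$ and $a\in K\setminus\P$. Evaluation
at $a$ is defined on all of $E$ and is nonnegative on $T$. Hence
$f(a)/d(a)\ge0$, and so $f(a)d(a)\ge0$.
\end{proof}

\section{The closure in the topology of finitely open sets}

\subsection*{Definition}
A subset of $E$ is closed in the \textit{topology of finitely open sets}
$\mathcal T_{\mathrm{fin}}$ if it meets each finite-dimensional subspace
of $E$ in a closed set.

\medskip

We use the following standard fact.
\begin{enumerate}
\item[(F)] A semialgebraic subset of $\RR^n$ is a finite union of sets
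$C_i=\phi_i((0,1)^{n_i})$, where $n_i\ge0$ and the maps $\phi_i$ are real
analytic.
\end{enumerate}
This is the decomposition into Nash cells \cite[Proposition
2.9.10]{bcr}, Nash maps over $\RR$ being analytic \cite[Section
8.1]{bcr}.

\begin{lemma}\label{core}
There is a set $K'\subseteq K$ such that, for all $f\in\RX$ and $d\in D$,
\[
f/d\in\pos^E(K)\iff fd\ge0\text{ on }K'.
\]
\end{lemma}

\begin{proof}
Write $K=\bigcup_i C_i$ as in (F). Discard each $C_i$ on which some
element of $D$ vanishes identically, and let $K'$ be the union of the
others. A finite product $e\in D$ vanishes on all discarded cells. If
$fd\ge0$ on $K'$, then $(fe)(de)\ge0$ on $K$, so
$f/d=fe/(de)\in\pos^E(K)$.

Conversely, let $f/d=f_1/d_1$ with $d_1\in D$ and $f_1d_1\ge0$ on $K$.
Then $fd\,d_1^2=f_1d_1\,d^2\ge0$ on $K$. If $C_i$ was not discarded, the
analytic function $d_1\circ\phi_i$ is not identically zero, so it is
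nonzero on a dense subset of $(0,1)^{n_i}$. On that subset
$(fd)\circ\phi_i\ge0$, and by continuity $fd\ge0$ on $C_i$.
\end{proof}

\begin{remark}
Discarding cells is the idea of \cite[Lemma 12]{cmn}. With analytic
cells, the identity theorem replaces the arguments given there with
dimension and irreducible Zariski closures.
\end{remark}

\begin{thm}\label{fin}
The closure of $T$ in $\mathcal T_{\mathrm{fin}}$ is $\pos^E(K)$.
\end{thm}

\begin{proof}
Each element of $T$ has the form $t/d^2$ with $d\in D$ and a polynomial
$t\ge0$ on $K$. Together with Corollary \ref{lines}, this gives
$T\subseteq\pos^E(K)\subseteq\overline T$. So it suffices to see that
$\pos^E(K)$ is closed. The elements of a finite-dimensional subspace
$V\subseteq E$ have a common denominator $d\in D$, and by Lemma
\ref{core}
\[
V\cap\pos^E(K)=\{R\in V\mid (d^2R)(a)\ge0\text{ for all }a\in K'\}.
\]
This set is defined by non-strict linear inequalities on $V$, so it is
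closed.
\end{proof}

\end{document}
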